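\documentclass[10pt]{article}
\usepackage{amsmath, a4wide, amssymb, mathrsfs, amsthm}
\usepackage[english]{babel}

\theoremstyle{plain} \newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\sLie}{\mathfrak{s}_{\mathrm{Lie}}}
\newcommand{\p}{\partial}

\title{\bfseries The Nine Algebras of External Noether Symmetries in Minkowski Spacetime and Their Stress-Energy Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent External Noether symmetries are classified for Poincar\'e invariant local field theories in Minkowski spacetime of
dimension $n \geq 3$, with fields of any spin and Lagrangians of any finite order. The vector fields that can be completed to a
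symmetry by some linear, position dependent transformation of the fields always form one of nine Lie algebras, and each of the
nine occurs. If the internal symmetries are global and commute with the Lorentz group, the completion can be chosen to be a
differential operator in the vector field. For any transformation law of this kind, invariance under each of the nine algebras is
\emph{equivalent} to an off-shell normal form for a symmetric stress-energy tensor. The Belinfante and Callan-Coleman-Jackiw
tensors are two of the nine cases. These results determine exactly when the background term in Holman's generalized Noether
theorems is a divergence. It also follows that only the Poincar\'e, similitude and conformal algebras remain if the energy of
localized solutions is bounded below and not identically zero.
\end{abstract}

\section{Introduction}\label{intro}

\noindent The theorems of Noether (1918) start from a given invariance of the action and deduce conservation laws or identities
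from it. They do not say which invariances an action can have. For theories in Minkowski spacetime, this question is raised in a
concrete form by the generalized Noether theorems of Holman (2010). These concern first-order Lagrangians of tensor fields and
take into account that the metric is not dynamical. The divergence of the Noether current of a vector field $\xi$ then acquires
the background term
\begin{equation}\label{background}
T^{\mu\nu}\p_\mu \xi_\nu
\end{equation}
where $T^{\mu\nu}$ is an off-shell version of the Belinfante tensor. As far as the dynamical fields alone are concerned, $\xi$ is
a symmetry precisely when (\ref{background}) is an off-shell divergence. Two problems thus remain. The first is to find all sets
of vector fields for which this can happen. The second is to find what it means for $T^{\mu\nu}$ in each case.

Much is known about the second problem for particular symmetries. The relation between the canonical, Belinfante and metric
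tensors is understood in considerable generality\footnote{See Belinfante (1940), Gotay and Marsden (1992), Forger and R\"omer
(2004) and Pons (2011).}, and so are the on-shell conditions on the trace for scale and conformal invariance\footnote{Cf. Callan,
Coleman and Jackiw (1970) and Polchinski (1988).}. Kourkoulou, Nicolis and Sun (2022) obtained off-shell improvements for
Lorentz, scale and conformal symmetry by a single method. They treat first-order Lagrangians and leave a treatment independent of
the order for future work. Brauner (2020) derived general relations between the currents of symmetries that agree locally, and
Leclerc (2006) worked out the consequences of affine invariance and general covariance at first and second order\footnote{A
metric-affine interpretation of the improvement terms, with higher-derivative examples, is given by Iosifidis et al. (2025).}.
In all these works the symmetry algebra is prescribed in advance.

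Both problems are solved in section \ref{theorems}, with no restriction on the spin of the fields or the order of the Lagrangian.
There are exactly nine possible algebras, even if the linear action on the fields is not prescribed (theorem \ref{nine}). Under a
condition on the internal symmetries, that action can be taken to be local in $\xi$ (theorem \ref{local}). Each algebra is
equivalent to an off-shell normal form for the stress-energy tensor (theorem \ref{normal}). The algebras themselves are classical,
as is the classification of graded algebras that enters the proof. Section \ref{comparison} compares the results with earlier
formulations, and section \ref{applications} applies them to the metric stress-energy tensor and to positivity of the energy.

Throughout, spacetime is $\R^n$, $n \geq 3$, with inertial coordinates $x^\mu$ and metric $\eta$ of signature $-+\cdots+$.
Derivatives $\p_\mu$ of expressions containing fields are total derivatives, and $\alpha, \beta$ denote multi-indices. The
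divergence of a vector field $\xi$ is written $\theta := \p_\mu\xi^\mu$, and $e := x^\mu\p_\mu$ is the dilatation. Vector fields
are smooth but need not be complete. The Lorentz group is understood to be connected, and is replaced by its double cover for
spinors. Its finite-dimensional representations are completely reducible, a fact that will be used repeatedly.

\section{Generalized Noether Theorems}\label{theorems}

\noindent Let the fields $\psi = (\psi^i)$ take values in a finite-dimensional real representation $F$ of the Lorentz
group\footnote{Spinor components are treated as commuting variables.}. A \emph{local function} is a smooth function of $\psi$ and
finitely many of its derivatives, defined for all values of these and without explicit dependence on $x$. The symbol $\simeq$
denotes equality up to a total divergence, where explicit dependence on $x$ is allowed and no field equations are used. Recall
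that $G \simeq 0$ if and only if all the Euler expressions
$\mathsf{E}_i(G) := \sum_\alpha (-\p)_\alpha \, \p G/\p(\p_\alpha\psi^i)$ vanish identically\footnote{Olver (1993), theorem 4.7.
The other standard facts on variational symmetries used below can be found in chapters 4 and 5 of that book.}.

The Lagrangian $\Lag$ is a local function, with Lagrange expressions $E_i := \mathsf{E}_i(\Lag)$. It is assumed to be Poincar\'e
invariant up to a divergence, so that $E$ is Lorentz covariant.

\begin{defn}
A vector field $\xi$ and a smooth function $A : \R^n \to \mathrm{End}\,F$ form a \emph{symmetry} if the variation
\begin{equation}\label{variation}
\delta\psi \;=\; \xi^\mu\p_\mu\psi + A\psi
\end{equation}
gives $\delta\Lag \simeq E\cdot\delta\psi \simeq 0$. The \emph{external symmetry algebra} $\f{s}$ is the set of all $\xi$ for
which such an $A$ exists. Symmetries with $\xi = 0$ are \emph{internal}. The internal symmetries are called \emph{ordinary} if,
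for each of them, $A$ is constant and commutes with the Lorentz group.
\end{defn}

\begin{defn}
A \emph{transformation law} is a Lorentz covariant linear differential operator
$\Sigma(\xi) = \sum_\alpha \Sigma^\alpha_\nu \, \p_\alpha\xi^\nu$, with constant coefficients in $\mathrm{End}\,F$, such that
$A = \Sigma(\xi)$ gives the Poincar\'e action when $\xi$ is a Killing field. The law \emph{implements} an algebra $\f{g}$ of
vector fields if $(\xi, \Sigma(\xi))$ is a symmetry for all $\xi \in \f{g}$. For tensor fields and tensor densities the Lie
derivative is a transformation law, and $\sLie \subset \f{s}$ denotes the set of $\xi$ for which it gives a symmetry.
\end{defn}

\noindent Two results on a matrix $P$ of linear differential operators with constant coefficients on $\R^n$ will be
needed\footnote{They go back to Ehrenpreis, Malgrange and Palamodov. Together they state that $C^\infty(\R^n)$ is an injective
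cogenerator over $\R[\p_0,\ldots,\p_{n-1}]$; see Oberst (1990).}. All operators in these statements have constant coefficients.
\begin{itemize}
\item[(F1)] For smooth $v$, the system $PA = v$ has a smooth solution if and only if $Cv = 0$ for every operator $C$ with $CP = 0$.
\item[(F2)] If an operator $B$ annihilates all smooth solutions of $PA = 0$, then $B = CP$ for some operator $C$.
\end{itemize}

\begin{lem}[Determining Equations]\label{determining}
The symmetries are the solutions of a finite linear system $PA = P'\xi$ with constant coefficients. Each of $\f{s}$ and $\sLie$ is
a Lie algebra containing the Poincar\'e algebra, and is the full smooth solution space of a set of linear differential equations
with constant coefficients.
\end{lem}
\begin{proof}
The symmetry condition is $\mathsf{E}_i(E\cdot\delta\psi) = 0$. For fixed values of $\psi$ and its derivatives, this is a linear
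differential equation for $(\xi, A)$ with constant coefficients. Its order is bounded independently of those values. The equations
thus span a finite-dimensional space, and a basis gives the system $PA = P'\xi$. By (F1), $\f{s}$ is defined by the equations
$CP'\xi = 0$, where $CP = 0$. The equations for $\sLie$ follow on substituting the Lie derivative law for $A$.

The commutator of two symmetries is a symmetry. It is again of the form (\ref{variation}), with the bracket of the two vector
fields in place of $\xi$ (up to sign). Hence $\f{s}$ is a Lie algebra. So is $\sLie$, since the Lie derivative respects brackets.
\end{proof}

\subsection{The Possible Invariances of the Action}

\noindent The conformal and projective vector fields are defined, respectively, by
\begin{eqnarray}
\p_{(\mu}\xi_{\nu)} - \tfrac{1}{n}\,\eta_{\mu\nu}\,\theta & = & 0 \label{conf} \\
\Pi_{\rho\mu\nu}(\xi) \;:=\; \p_\rho\p_\mu\xi_\nu - \tfrac{1}{n+1}\,(\eta_{\nu\rho}\p_\mu\theta + \eta_{\nu\mu}\p_\rho\theta) & = & 0 \label{proj}
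\end{eqnarray}
The solutions of (\ref{conf}) are spanned by the Killing fields, $e$ and the special conformal fields. Those of (\ref{proj}) are
spanned by the affine fields and the fields $(b\cdot x)\,e$. Combining these equations with conditions on $\theta$ gives nine
Lie algebras:
\begin{equation}\label{table}
\begin{array}{l|ccc}
 & \quad\theta = 0\quad & \quad\p_\mu\theta = 0\quad & \mbox{no condition} \\ \hline
\mbox{eq. (\ref{conf})} & \f{iso} & \f{sim} & \f{conf} \\
\mbox{eq. (\ref{proj})} & \f{saff} & \f{aff} & \f{proj} \\
\mbox{no condition} & \f{svect} & \f{cvect} & \f{vect}
\end{array}
\end{equation}
The first row contains the Poincar\'e, similitude and conformal algebras, and the second the special affine, affine and projective
algebras. The algebras in the third row are infinite-dimensional. The row and column conditions of an entry $\f{g}$ will jointly
be written as $K_{\f{g}}\xi = 0$. Each component of $K_{\f{g}}$ is homogeneous of order one or two.

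The first step in the proof of the next lemma is a special case of the classical theory of transitive Lie algebras, and is
included for completeness\footnote{See Cartan (1909), Kobayashi and Nagano (1964) and Singer and Sternberg (1965). That the linear
and conformal fields generate all polynomial vector fields is due to Ogievetsky (1973), and the maximality of $\f{conf}$ among
algebras of polynomial fields to Boniver and Lecomte (2000). Several of the formal algebras were considered as candidate
symmetries of pre-metric electromagnetism by Delphenich (2005).}. The second step shows that the graded algebra appears undeformed
in the given inertial coordinates.

\begin{lem}\label{algebras}
Let $\f{h}$ be a Lie algebra of vector fields that contains $\f{iso}$ and is invariant under finite translations. Then $\f{h}$ is
contained in an entry $\f{g}$ of (\ref{table}) such that every finite jet of an element of $\f{g}$, at any point, is the jet of an
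element of $\f{h}$.
\end{lem}
\begin{proof}
Let $W_k$ be the space of homogeneous polynomial vector fields of degree $k+1$. Let $\f{h}_k \subset W_k$ consist of the Taylor
terms of degree $k+1$, at the origin, of those elements of $\f{h}$ whose lower terms vanish. Then
$[\f{h}_j, \f{h}_k] \subset \f{h}_{j+k}$ and $\f{h}_{-1} = W_{-1}$. In particular $\p_\mu\f{h}_k \subset \f{h}_{k-1}$.

\emph{Step 1: there is an entry $\f{g}$ with $\f{h}_k = \f{g}\cap W_k$ for all $k$.} Under the Lorentz algebra $\f{so}$, the space
$W_0 = \f{gl}$ is the sum of $\f{so}$, $\R e$ and the irreducible space of traceless symmetric tensors. Hence $\f{h}_0$ is $\f{so}$,
$\f{so}\oplus\R e$, $\f{sl}$ or $\f{gl}$.

In the first two cases, the $k$-th derivatives of any $\xi \in \f{h}_k$ satisfy (\ref{conf}), so by homogeneity $\xi$ does too.
Thus $\f{h}_k = 0$ for $k \geq 2$. By irreducibility, $\f{h}_1$ is either zero or the space of all special conformal fields, and the
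latter forces $e \in \f{h}_0$. This gives the first row.

Now let $\f{h}_0 \supset \f{sl}$, and let $D_k \subset W_k$ be the divergence-free subspace. For $k \geq 1$, the $\f{sl}$-modules
$D_k$ and $W_k/D_k$ are irreducible and inequivalent. Moreover $W_1 = D_1 \oplus Q$, with $Q = \{(b\cdot x)\,e\}$. If
$\f{h}_1 \subset Q$, the argument just given shows that all $\f{h}_k$ satisfy (\ref{proj}). As $\f{h}_1 \supset Q$ forces
$\f{h}_0 = \f{gl}$, this gives the second row.

Otherwise $\f{h}_1 \supset D_1$. With $y = x^1$ and $z = x^2$ one has
\begin{equation*}
[z^k\p_y \,,\, yz\,\p_0] \;=\; z^{k+1}\p_0 \qquad\qquad [z^k\p_y \,,\, y^2\p_y] \;=\; 2yz^k\p_y
\end{equation*}
The first bracket shows, by induction and irreducibility, that $\f{h}_k \supset D_k$ for all $k$. If $\f{h}_1 = D_1$, the $(k-1)$-th
derivatives of any $\xi \in \f{h}_k$ are divergence-free, so that $\f{h}_k = D_k$ for $k \geq 1$. This gives $\f{svect}$ or
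$\f{cvect}$, depending on $\f{h}_0$. If $\f{h}_1 = W_1$, the second bracket lies in $\f{h}_k$ but not in $D_k$, so that
$\f{h}_k = W_k$. This gives $\f{vect}$.

\emph{Step 2: $\f{h} \subset \f{g}$.} For $a \in \f{h}_0$, choose an element $a + q + \cdots$ of $\f{h}$, with $q \in W_1$. The class
$\gamma(a)$ of $q$ in $W_1/\f{h}_1$ depends only on $a$, and vanishes for $a \in \f{so}$. Closure of $\f{h}$ under brackets gives
\begin{equation*}
\gamma([a,a']) \;=\; [a,\gamma(a')] - [a',\gamma(a)]
\end{equation*}
This cocycle is of the form $\gamma(a) = [a, q_0]$. If $\f{h}_0$ is semisimple, that is Whitehead's lemma. Otherwise $e \in \f{h}_0$,
and since $e$ acts as the identity on $W_1$, the cocycle equation for the pair $(e, a)$ gives $q_0 = \gamma(e)$. The class $q_0$ is
Lorentz invariant, so it has a Lorentz invariant representative in $W_1$. But the only invariant tensors of rank three are the
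multiples of $\epsilon_{\mu\nu\rho}$ for $n = 3$, and these have no symmetric index pair. Hence $\gamma = 0$.

The linear and quadratic Taylor terms of every $\xi \in \f{h}$ therefore lie in $\f{g}$, which means that $K_{\f{g}}\xi$ vanishes at
the origin. By translation invariance it vanishes everywhere.

\emph{Step 3: jets.} Let $\xi \in \f{g}$. Its lowest nonzero Taylor term lies in some $\f{g}\cap W_k = \f{h}_k$. It can thus be
removed by subtracting an element of $\f{h}$, and the difference is again in $\f{g}$. Repeating this matches $\xi$ to any finite
order at the origin. Other points are reached by translation.
\end{proof}

\begin{thm}\label{nine}
For every Poincar\'e invariant Lagrangian, $\f{s}$ is equal to one of the nine algebras (\ref{table}). For tensor fields and
densities the same is true of $\sLie$. Each of the nine occurs, as both $\f{s}$ and $\sLie$, for a polynomial first-order
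Lagrangian.
\end{thm}
\begin{proof}
By lemma \ref{determining}, lemma \ref{algebras} applies to $\f{h} = \f{s}$ and to $\f{h} = \sLie$. Let $\xi \in \f{g}$ and consider
any of the differential equations defining $\f{h}$. At each point, $\xi$ agrees with an element of $\f{h}$ up to the order of that
equation, and therefore satisfies it. Hence $\f{h} = \f{g}$.

For the last statement, take a Lorentz scalar $u$, a multiplier $\chi$ of the appropriate tensor type, and
\begin{equation}\label{examples}
\Lag \;=\; \chi\cdot\mathcal{D}u + Y(u) \qquad\quad \mathcal{D} \in \{\,\Box,\; \p_\mu\p_\nu,\; \p_\mu\,\} \qquad Y \in \{\,u^7 + u^8,\; u^7,\; 0\,\}
\end{equation}
At most one integration by parts makes $\Lag$ first order. It will be shown that $\mathcal{D}$ selects the row of (\ref{table}) and
$Y$ the column, in the order listed. The general variation (\ref{variation}) is
\begin{equation*}
\delta u = \xi\cdot\p u + fu + a\cdot\chi \qquad\qquad \delta\chi = \xi\cdot\p\chi + B\chi + cu
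\end{equation*}
with $f, a, B, c$ functions of $x$. The terms of $\delta\Lag$ of each bidegree in $(\chi, u)$ must separately be divergences.
Bidegree $(0,k)$ gives $kf = \theta$ for each monomial $u^k$ in $Y$. Bidegree $(1,1)$ gives, on varying $\chi$,
\begin{equation}\label{commutator}
[\mathcal{D} \,,\, \xi\cdot\p + f] \;=\; (\theta - f - B^{T})\,\mathcal{D}
\end{equation}
With $a = c = 0$ these conditions are also sufficient. The three commutators are
\begin{eqnarray*}
{[}\Box \,,\, \xi\cdot\p + f] & = & 2(\p^\mu\xi^\nu)\p_\mu\p_\nu + (\Box\xi^\rho + 2\p^\rho f)\p_\rho + \Box f \\
{[}\p_\mu\p_\nu \,,\, \xi\cdot\p + f] & = & 2(\p_{(\mu}\xi^\rho)\p_{\nu)}\p_\rho + (\p_\mu\p_\nu\xi^\rho + 2\delta^\rho_{(\mu}\p^{\phantom{\rho}}_{\nu)}f)\p_\rho + \p_\mu\p_\nu f \\
{[}\p_\mu \,,\, \xi\cdot\p + f] & = & (\p_\mu\xi^\rho)\p_\rho + \p_\mu f
\end{eqnarray*}
Note that (\ref{conf}) implies $\Box\xi_\mu = \frac{2-n}{n}\p_\mu\theta$, and that $\theta$ is affine in the first two rows. It
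follows that (\ref{commutator}) can be solved for $B$ if and only if $\xi$ satisfies the condition of the corresponding row and
$\p_\mu f = w\,\p_\mu\theta$, with
\begin{equation*}
w \;=\; \frac{n-2}{2n}\,, \quad -\frac{1}{n+1}\,, \quad 0
\end{equation*}
respectively. For $Y = 0$, take $f = w\theta$; there is no further condition. For $Y = u^7$ one needs $f = \theta/7$, which is
possible precisely if $\p_\mu\theta = 0$, because $w \neq 1/7$. For $Y = u^7 + u^8$ one needs $f = \theta = 0$. This determines
$\f{s}$. In each case the variation found is the Lie derivative, if $u$ is given the density weight $w' = w$, $1/7$ or $0$,
respectively, and $\chi$ the weight $1 - w'$ (or $1 - w' - 2/n$ when $\mathcal{D} = \Box$). With these weights $\sLie = \f{s}$.
\end{proof}

\noindent The definition of $\f{s}$ allows $A$ to depend nonlocally on $\xi$. If the internal symmetries are ordinary, this freedom
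is never needed.

\begin{thm}\label{local}
If the internal symmetries are ordinary, there is a transformation law that implements all of $\f{s}$.
\end{thm}
\begin{proof}
Let $\f{i} \subset \mathrm{End}\,F$ be the space of internal symmetries. Choose a Lorentz invariant complement and write
$A = A_0 + A_1$, with $A_0$ taking values in $\f{i}$. Both $A_1$ and $\p_\mu A_0$ vanish for all solutions of $PA = 0$. By (F2) and
lemma \ref{determining}, there are operators $B$ and $\omega_\mu$ with constant coefficients such that
\begin{equation*}
A_1 \;=\; B(\xi) \qquad\qquad \p_\mu A_0 \;=\; \omega_\mu(\xi)
\end{equation*}
for every symmetry $(\xi, A)$. The operators with this property, up to a sufficiently large order, form a Lorentz invariant affine
subspace of a finite-dimensional representation. By complete reducibility they can be chosen covariant. Since $\f{i}$ is a trivial
representation, $\omega$ is then built from $\eta$ and $\epsilon$, so that
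\begin{equation*}
\omega_\mu(\xi) \;=\; a(\Box)\,\xi_\mu + b(\Box)\,\p_\mu\theta + c(\Box)\,\epsilon_{\mu\nu\rho}\p^\nu\xi^\rho
\end{equation*}
Here $a, b, c$ are polynomials with values in $\f{i}$, and the last term is present only for $n = 3$. Poincar\'e transformations
have constant $A$, whence $a(0) = c(0) = 0$.

If $\f{s}$ lies in one of the first two rows, its elements are at most quadratic and $\Box\xi_\mu$ is a fixed multiple of
$\p_\mu\theta$. If it lies in the third row, it contains $\xi = v\exp(k\cdot x)$ for all orthogonal spatial vectors $k$, $v$. As
$\omega_\mu(\xi)$ is a gradient, it is then parallel to $k_\mu$, which forces $a = c = 0$. In all cases, therefore,
$\omega_\mu(\xi) = \p_\mu(\tilde b(\Box)\theta)$ on $\f{s}$, for some polynomial $\tilde b$ with values in $\f{i}$.

Put $\Sigma(\xi) := B(\xi) + \tilde b(\Box)\theta$. For any symmetry $(\xi, A)$, the difference $A - \Sigma(\xi)$ is a constant
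element of $\f{i}$, so $(\xi, \Sigma(\xi))$ is a symmetry too. Finally, the Lorentz generators have no component in $\f{i}$, because
$\f{so}$ has no nonzero trivial quotient. Thus $\Sigma$ gives the Poincar\'e action on Killing fields.
\end{proof}

\subsection{The Off-Shell Identity for Each Invariance}

\noindent Fix a transformation law and let $\delta_\xi\psi$ denote the corresponding variation. Integration by parts gives
\begin{equation}\label{defN}
E\cdot\delta_\xi\psi \;\simeq\; \xi^\nu N_\nu \qquad\qquad N_\nu \;:=\; E\cdot\p_\nu\psi + \sum_{|\alpha|\geq 1}(-\p)_\alpha\,(E\cdot\Sigma^\alpha_\nu\psi)
\end{equation}
The local function $N_\nu$ is Lorentz covariant. It vanishes on solutions and also at $\psi = 0$.

\begin{defn}
A \emph{stress-energy tensor} for the law is a symmetric, Lorentz covariant local function $T^{\mu\nu}$ that vanishes at $\psi = 0$
and satisfies $\p_\mu T^{\mu\nu} = N^\nu$ identically.
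\end{defn}

\noindent For such a tensor $\delta_\xi\Lag \simeq -T^{\mu\nu}\p_\mu\xi_\nu$, which is how the term (\ref{background}) arises. Its
existence and all its improvements will follow from one lemma, which combines the usual homotopy formula of the calculus of
variations with a division of differential operators.

\begin{lem}\label{division}
Let $K = (K_a)$ be a linear differential operator with constant coefficients and homogeneous components, acting on vector-valued
functions $h(x)$. Let $G$ be a local function with values in the dual space, vanishing at $\psi = 0$. If $G\cdot h \simeq 0$ for all
polynomial solutions of $Kh = 0$, then
\begin{equation*}
G \;=\; K_a^\dagger Z^a
\end{equation*}
identically, where $\dagger$ denotes the formal adjoint and the $Z^a$ are local functions vanishing at $\psi = 0$. If $K$ and $G$
are Lorentz covariant, $Z$ can be chosen covariant.
\end{lem}
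\begin{proof}
Write $\mathsf{E}_i(G\cdot h) = \mathcal{P}_i[\psi]\,h$, where $\mathcal{P}_i[\psi]$ is a differential operator of order at most $m$,
say, whose coefficients are local functions. Freezing the values of $\psi$ and its derivatives gives an operator $\mathcal{P}$ with
constant coefficients. By hypothesis, $(\mathcal{P}h)(0) = 0$ for all polynomial solutions of $Kh = 0$.

Homogeneous operators of order $d$ form the dual of the space of homogeneous polynomials $h$ of degree $d$. The solutions of degree
$d$ are the common kernel of those $\p_\beta K_a$ that have order $d$. The part of $\mathcal{P}$ of order $d$ annihilates this
kernel, and is therefore a linear combination of these operators. So $\mathcal{P}$ lies in the image of the linear map
$(z^{a\beta}) \mapsto z^{a\beta}\p_\beta K_a$, restricted to total order at most $m$. This is a map between finite-dimensional
spaces. Applying a fixed linear right inverse on its image gives
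\begin{equation*}
\mathcal{P}_i[\psi] \;=\; z_i^{a\beta}[\psi]\,\p_\beta K_a
\end{equation*}
with local functions $z_i^{a\beta}$. For arbitrary $h$ it follows that
\begin{equation*}
G\cdot h \;=\; \int_0^1 \! ds\, \frac{d}{ds}\,G[s\psi]\cdot h \;\simeq\; \int_0^1 \! ds\, \psi^i\,\mathcal{P}_i[s\psi]\,h \;\simeq\; Z^aK_ah
\qquad\quad Z^a := \sum_\beta(-\p)_\beta\int_0^1 \! ds\,\psi^i z_i^{a\beta}[s\psi]
\end{equation*}
The discarded terms are divergences of expressions linear in $h$ and its derivatives. Integrating over spacetime, with $h$ of
compact support, thus gives $G = K_a^\dagger Z^a$. In the covariant case the right inverse can be chosen equivariant, and then every
step is covariant.
\end{proof}

\begin{thm}\label{normal}
A transformation law implements an entry $\f{g}$ of (\ref{table}) if and only if it has a stress-energy tensor of the form
\begin{equation}\label{normalform}
T^{\mu\nu} \;=\; t^{\mu\nu} + p\,\eta^{\mu\nu}
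\end{equation}
where the symmetric tensor $t^{\mu\nu}$ is restricted by the row of $\f{g}$, and $p$ by its column, as follows:
\begin{equation*}
\begin{array}{ll@{\qquad\qquad}ll}
\mbox{first row:} & t^\mu{}_\mu = 0 & \mbox{first column:} & p \mbox{ arbitrary} \\
\mbox{second row:} & t^{\mu\nu} = \p_\rho U^{\rho\mu\nu} & \mbox{second column:} & p = \p_\mu V^\mu \\
\mbox{third row:} & t^{\mu\nu} = 0 & \mbox{third column:} & p = 0
\end{array}
\end{equation*}
In the second row,
\begin{equation}\label{defU}
U^{\rho\mu\nu} = S^{\rho\mu\nu} + S^{\rho\nu\mu} - S^{\mu\nu\rho} \qquad\quad S^{\rho\mu\nu} = S^{\mu\rho\nu} \qquad\quad S^{\rho\mu}{}_\mu = 0
\end{equation}
All of $t, p, S, V$ are Lorentz covariant local functions vanishing at $\psi = 0$, and all relations hold off-shell. For
$\xi \in \f{g}$ one then has
\begin{equation}\label{current}
\p_\mu j^\mu \;=\; \xi^\nu N_\nu \qquad\qquad j^\mu \;:=\; T^{\mu\nu}\xi_\nu - U^{\mu\rho\nu}\p_\rho\xi_\nu - V^\mu\theta
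\end{equation}
where $U = 0$ outside the second row and $V = 0$ outside the second column. In particular, $j^\mu$ is conserved on solutions.
\end{thm}
\begin{proof}
Suppose the law implements $\f{g}$. By (\ref{defN}), lemma \ref{division} applies with $G = N$, $h = \xi$ and $K = K_{\f{g}}$. Thus
$\xi^\nu N_\nu \simeq Z\cdot K_{\f{g}}\xi$ for all vector fields $\xi$.

The left-hand sides of (\ref{conf}) and (\ref{proj}) are the trace-free parts of $\p_{(\mu}\xi_{\nu)}$ and of
$\p_\rho\p_\mu\xi^\nu$, the latter with respect to contraction of the upper index with a lower one. The row condition therefore
contributes to $Z\cdot K_{\f{g}}\xi$ a term $-t^{\mu\nu}\p_\mu\xi_\nu$ with $t$ symmetric and traceless, or a term
$S^{\rho\mu\nu}\p_\rho\p_\mu\xi_\nu$ with $S$ as in (\ref{defU}), or nothing. The column condition contributes $-p\,\theta$, or
$V^\mu\p_\mu\theta$, or nothing. The tensor $U$ is symmetric in its last two indices and $U^{(\rho\mu)\nu} = S^{\rho\mu\nu}$. Hence
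\begin{equation*}
S^{\rho\mu\nu}\p_\rho\p_\mu\xi_\nu \;\simeq\; -(\p_\rho U^{\rho\mu\nu})\,\p_\mu\xi_\nu \qquad\qquad V^\mu\p_\mu\theta \;\simeq\; -(\p_\mu V^\mu)\,\theta
\end{equation*}
In every case $\xi^\nu N_\nu \simeq -T^{\mu\nu}\p_\mu\xi_\nu$, with $T$ of the stated form. Integration with $\xi$ of compact support
gives $\p_\mu T^{\mu\nu} = N^\nu$.

Conversely, let $T$ be a stress-energy tensor of the stated form. Differentiating $j^\mu$ gives
\begin{equation*}
\p_\mu j^\mu - \xi^\nu N_\nu \;=\; (t^{\mu\nu} - \p_\rho U^{\rho\mu\nu})\,\p_\mu\xi_\nu - S^{\rho\mu\nu}\p_\rho\p_\mu\xi_\nu + (p - \p_\mu V^\mu)\,\theta - V^\mu\p_\mu\theta
\end{equation*}
For $\xi \in \f{g}$, the first two terms vanish by the row condition and the last two by the column condition. This proves
(\ref{current}). It also shows that $\xi^\nu N_\nu \simeq 0$, so that the law implements $\f{g}$.
\end{proof}

\noindent Every law implements $\f{iso}$, and hence has a stress-energy tensor. For ordinary internal symmetries, theorems
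\ref{nine}, \ref{local} and \ref{normal} together say that $\f{s}$ is the largest entry of (\ref{table}) whose normal form can be
attained.

\section{Comparison With Earlier Formulations}\label{comparison}

\noindent Noether's two theorems treat finite-dimensional and infinite-dimensional groups separately. In theorem \ref{normal} they
correspond to different rows. The first two rows give finitely many currents (\ref{current}). The third gives $N_\nu = \p_\nu p$,
and with it the identities $\p_{[\mu}N_{\nu]} = 0$ among the Lagrange expressions, which become $N_\nu = 0$ for $\f{vect}$. Theorem
\ref{nine} adds that a single symmetry can force a theory into the third row.

\begin{cor}\label{gaps}
The following statements hold for $\f{s}$, and also for $\sLie$.
\begin{itemize}
\item[(i)] If the algebra contains a field that is not conformal and a field that is not projective (possibly the same one), it
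contains all divergence-free fields.
\item[(ii)] For $n = 4$, its dimension is $10$, $11$, $15$, $19$, $20$, $24$ or infinite.
\item[(iii)] It is determined by testing five fields: $z\p_y$, $z^2\p_y$, $e$, $ye$ and any one nonzero special conformal field,
where $y = x^1$ and $z = x^2$.
\end{itemize}
\end{cor}
\begin{proof}
Statements (i) and (ii) are read off from (\ref{table}). As to (iii), $z\p_y$ belongs exactly to the algebras of the last two rows,
$z^2\p_y$ to those of the last row, and $e$ to those of the last two columns. An algebra is in the last column precisely if it
contains at least one of the two remaining fields.
\end{proof}

\noindent These results can now be compared with those of Holman (2010). There the metric is transformed together with the fields,
so that every vector field counts as a symmetry, and corollary 3.1 of that paper assigns a conserved current to each global one.
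For a transformation induced by a vector field $\xi$, however, the identities of theorem 2.8 of the same paper reduce this current
on-shell to $-\p_\nu(G^{\mu\nu}{}_\rho\,\xi^\rho)$, where $G^{\mu\nu}{}_\rho$ is the tensor defined there, antisymmetric in $\mu$ and
$\nu$. Its charge vanishes for fields of spatially compact support. The currents (\ref{current}) instead contain energy, momentum and
angular momentum. For the Lie derivative law, the term (\ref{background}) is an off-shell divergence exactly when $\xi \in \sLie$,
and theorem \ref{nine} lists all the possibilities.

Two statements in that paper have to be modified. Its lemma 3.2 asserts that unitriangular linear maps generate Noether currents of
the standard form for every action. The proof takes $T_{\mu\nu}$ to be diagonal in inertial coordinates, which is not so in general.
For $\Lag = -\frac12\p_\mu u\,\p^\mu u$ and $\xi = z\p_y$, the term (\ref{background}) is $\p_y u\,\p_z u$, which neither vanishes on
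solutions nor is an off-shell divergence. By the examples (\ref{examples}), only the Killing fields are symmetries of all theories.

Secondly, the projective group is described there as the largest global subgroup of $\mathrm{Diff}(\R^4)$. The commuting fields
$z^k\p_y$ show that there is no bound on the dimension of such subgroups. Corollary \ref{gaps} does establish the bound $24$ for
finite-dimensional external symmetry algebras of Poincar\'e invariant theories, and the bound is attained. There are, however, two
maximal algebras of this kind, $\f{conf}$ and $\f{proj}$.

\section{Applications}\label{applications}

\subsection{The Metric Stress-Energy Tensor}

\noindent Theorem \ref{normal} concerns a suitably chosen stress-energy tensor. It can be turned into a test on any given one.

\begin{cor}\label{anyT}
Let $T^{\mu\nu}$ be any stress-energy tensor for a transformation law. The law implements $\f{g}$ if and only if, off-shell,
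\begin{equation}\label{improved}
T^{\mu\nu} \;=\; t^{\mu\nu} + p\,\eta^{\mu\nu} + \p_\rho\p_\sigma X^{\mu\rho\nu\sigma}
\end{equation}
with $t$ and $p$ as in theorem \ref{normal}, and $X$ a covariant local function with the symmetries of the Riemann tensor.
\end{cor}
\begin{proof}
The last term is symmetric and identically conserved, so (\ref{improved}) is sufficient by theorem \ref{normal}. For necessity, let
$\Delta^{\mu\nu}$ be the difference between $T^{\mu\nu}$ and the tensor (\ref{normalform}), so that $\p_\mu\Delta^{\mu\nu} = 0$
identically. Let $K$ be the linearized Riemann operator on symmetric tensors $h_{\mu\nu}$. By Saint-Venant's theorem, the solutions
of $Kh = 0$ are the tensors $h_{\mu\nu} = \p_{(\mu}\xi_{\nu)}$, and for these $\Delta^{\mu\nu}h_{\mu\nu} \simeq 0$. Lemma
\ref{division} gives $\Delta^{\mu\nu} = \p_\rho\p_\sigma X^{\mu\rho\nu\sigma}$.
\end{proof}

\noindent For tensor fields and densities, let $I[\psi, g]$ be any generally covariant local extension of the action, minimal or not.
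Diffeomorphism invariance says that $2\,\delta I/\delta g_{\mu\nu}$, evaluated at $g = \eta$, has divergence $N^\nu$ for the Lie
derivative law. After subtraction of its constant value at $\psi = 0$, it is therefore a stress-energy tensor, and corollary
\ref{anyT} applies to it. In particular, if $\sLie \supset \f{conf}$, the metric tensor can be improved to a tensor that is traceless
off-shell, whatever the order of $\Lag$. No Weyl invariant extension is needed for this, and such an extension does not always
exist\footnote{The operator $\Box^3$ in four dimensions is an example; see Graham (1992).}. If $\sLie$ lies in the third row, the
improved tensor is $p\,\eta^{\mu\nu}$, with $p$ constant on each solution, as for a cosmological term.

The projective normal form is illustrated by the Monge-Amp\`ere Lagrangian $\Lag = u\det(\p_\mu\p_\nu u)$, which for $n = 4$ is the
quintic Galileon. Give $u$ the classical projective weight, so that $\delta_\xi u = \xi\cdot\p u - \theta u/(n+1)$, and let
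$C^{\rho\mu}$ be the cofactor matrix of $\p_\rho\p_\mu u$. Then
\begin{equation*}
\delta_\xi\Lag \;=\; \p_\mu(\xi^\mu\Lag) + u\,C^{\rho\mu}\Bigl(\Pi_{\rho\mu\nu}(\xi)\,\p^\nu u - \frac{u}{n+1}\,\p_\rho\p_\mu\theta\Bigr)
\end{equation*}
Since $\p^\nu\Pi_{\rho\mu\nu} = \frac{n-1}{n+1}\,\p_\rho\p_\mu\theta$, this becomes
\begin{equation*}
\delta_\xi\Lag \;\simeq\; \Bigl(u\,C^{\rho\mu}\p^\nu u + \frac{1}{n-1}\,\p^\nu(u^2C^{\rho\mu})\Bigr)\,\Pi_{\rho\mu\nu}(\xi)
\end{equation*}
The trace-free part of the expression in brackets is a tensor $S^{\rho\mu\nu}$ as in (\ref{defU}), and $\p_\rho U^{\rho\mu\nu}$ is a
stress-energy tensor for this theory.

\subsection{Positivity of the Energy}

\noindent The theories familiar from particle physics have algebras in the first row. This can be explained by a classical argument
that uses neither a scattering matrix nor a linearization. Call a smooth solution on $\R^n$ \emph{localized} if it is supported in a
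region $|\vec x| \leq R + c\,|x^0|$, for some positive constants $R$ and $c$. Its momentum is
$P_\nu = \int d^{n-1}x \; T^0{}_\nu$, and its energy is $-P_0$.

\begin{thm}\label{energy}
Suppose that the energy is bounded below on localized solutions and is nonzero for at least one of them. Then no transformation law
implements $\f{saff}$. Consequently $\sLie$ is $\f{iso}$, $\f{sim}$ or $\f{conf}$, and the same holds for $\f{s}$ if the internal
symmetries are ordinary.
\end{thm}
\begin{proof}
Let $\psi$ be a localized solution. Let $\kappa$ be a smooth function that, on the support of $\psi$, equals $0$ at early times and
$1$ at late times. Then $E[\kappa\psi]$ has compact support. Integrating $\p_\mu T^\mu{}_\nu = N_\nu$ for the configuration
$\kappa\psi$ and using (\ref{defN}) gives
\begin{equation}\label{momentum}
P_\nu \;=\; \int d^nx \; E[\kappa\psi]\cdot\p_\nu(\kappa\psi)
\end{equation}
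In particular, $P_\nu$ is independent of the law and of the choice of $T$.

Suppose that a law implements $\f{saff}$. For a linear divergence-free $\xi$ the matrix $\Sigma(\xi)$ is constant, so the flow of
$\delta_\xi$ has the form $\psi'(x) = M\psi(gx)$, with $M$ constant and $\det g = 1$. Invariance of the action gives
$E[\psi'](x) = (M^{-1})^{T}E[\psi](gx)$ for all configurations. If $\psi'$ is localized and $\kappa\circ g$ is an admissible cutoff
for it, eq. (\ref{momentum}) therefore yields
\begin{equation*}
P'_\nu \;=\; P_\rho\, g^\rho{}_\nu
\end{equation*}
Both provisos hold for the shear $x^0 \mapsto x^0 + s x^k$ when $|s|\,c < 1$, and for the shear $x^k \mapsto x^k + v x^0$ for every
$v$, where $k$ is a spatial index. The first gives $P'_k = P_k + sP_0$ and the second $P'_0 = P_0 + vP_k$. Starting from a solution
with $P_0 \neq 0$, the first shear produces one with $P_k \neq 0$. The second then produces localized solutions of every real energy,
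contrary to the hypothesis.

All algebras in the last two rows contain $\f{saff}$, so the remaining statements follow from theorems \ref{nine} and \ref{local}.
\end{proof}

\section{Discussion}\label{discussion}

\noindent For tensor fields, general covariance with a background metric places no restriction on a Poincar\'e invariant action.
Invariance with the background held fixed does, and it has been shown here to come in exactly nine forms. This extends the
generalized Noether theorems for external symmetries from necessary identities, for first-order tensor theories, to a classification
with necessary and sufficient conditions, for any spin and any order.

Several individual cases of theorem \ref{normal} have precedents. For first-order Lagrangians, the off-shell forms in the first row
are those of Kourkoulou, Nicolis and Sun (2022). The idea of using the dependence of $\delta\psi$ on derivatives of $\xi$ to obtain
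such forms is found in their work and in that of Brauner (2020). Leclerc (2006) showed that, at first order, the Belinfante tensor is
an on-shell divergence for affine invariance and vanishes for general covariance. A pure-trace tensor for volume-preserving maps is
familiar from unimodular gravity. What the present article adds is the proof that the list is complete and fully realized by
Lagrangians, the locality theorem \ref{local}, the off-shell equivalence for all nine algebras at every order, including the
projective normal form, and theorem \ref{energy}. The last of these resembles the theorem of Coleman and Mandula (1967), but it
concerns classical solutions and only symmetries of the form (\ref{variation}).

Some limitations should be noted. The case $n = 2$ is excluded, since the irreducibility statements in lemma \ref{algebras} fail
there. Symmetries in which $\xi$ depends on the fields, or which contain higher derivatives of the fields, are not classified. If
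$A\psi$ in (\ref{variation}) is replaced by an arbitrary smooth function of $x$ and $\psi$, lemma \ref{algebras} still applies to the
resulting algebra of vector fields. That algebra is then either one of the six finite-dimensional entries of (\ref{table}), or a
subalgebra of an entry in the third row with the same finite jets. Equality in the latter case has been proved here only for linear
transformations of the fields.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

Belinfante, F.~J. (1940). On the current and the density of the electric charge, the energy, the linear momentum and the angular
momentum of arbitrary fields. \emph{Physica} 7, 449.

Boniver, F. and P.~B.~A. Lecomte (2000). A remark about the Lie algebra of infinitesimal conformal transformations of the Euclidian
space. \emph{Bull. London Math. Soc.} 32, 263. arXiv:math/9901034.

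Brauner, T. (2020). Noether currents of locally equivalent symmetries. \emph{Phys. Scr.} 95, 035004. arXiv:1910.12224.

Callan, C.~G., S. Coleman and R. Jackiw (1970). A new improved energy-momentum tensor. \emph{Ann. Phys.} 59, 42.

Cartan, \'E. (1909). Les groupes de transformations continus, infinis, simples. \emph{Ann. Sci. \'Ecole Norm. Sup.} 26, 93.

Coleman, S. and J. Mandula (1967). All possible symmetries of the $S$ matrix. \emph{Phys. Rev.} 159, 1251.

Delphenich, D.~H. (2005). Symmetries and pre-metric electromagnetism. arXiv:gr-qc/0508035.

Forger, M. and H. R\"omer (2004). Currents and the energy-momentum tensor in classical field theory: a fresh look at an old problem.
\emph{Ann. Phys.} 309, 306. arXiv:hep-th/0307199.

Gotay, M.~J. and J.~E. Marsden (1992). Stress-energy-momentum tensors and the Belinfante-Rosenfeld formula. \emph{Contemp. Math.}
132, 367.

Graham, C.~R. (1992). Conformally invariant powers of the Laplacian, II: Nonexistence. \emph{J. London Math. Soc.} 46, 566.

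Holman, M. (2010). Generalized Noether theorems for field theories formulated in Minkowski spacetime. arXiv preprint.

Iosifidis, D., M. Karydas, A. Petkou and K. Siampos (2025). On the geometric origin of the energy-momentum tensor improvement terms.
arXiv:2503.21609.

Kobayashi, S. and T. Nagano (1964). On filtered Lie algebras and geometric structures I. \emph{J. Math. Mech.} 13, 875.

Kourkoulou, I., A. Nicolis and G. Sun (2022). An improved Noether's theorem for spacetime symmetries. arXiv:2201.11128.

Leclerc, M. (2006). Noether's theorem, the stress-energy tensor and Hamiltonian constraints. arXiv:gr-qc/0608096.

Noether, E. (1918). Invariante Variationsprobleme. \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, 235.

Oberst, U. (1990). Multidimensional constant linear systems. \emph{Acta Appl. Math.} 20, 1.

Ogievetsky, V.~I. (1973). Infinite-dimensional algebra of general covariance group as the closure of finite-dimensional algebras of
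conformal and linear groups. \emph{Lett. Nuovo Cimento} 8, 988.

Olver, P.~J. (1993). \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. Springer.

Polchinski, J. (1988). Scale and conformal invariance in quantum field theory. \emph{Nucl. Phys. B} 303, 226.

Pons, J.~M. (2011). Noether symmetries, energy-momentum tensors and conformal invariance in classical field theory.
\emph{J. Math. Phys.} 52, 012904. arXiv:0902.4871.

Singer, I.~M. and S. Sternberg (1965). The infinite groups of Lie and Cartan, Part I. \emph{J. Analyse Math.} 15, 1.

\endgroup

\end{document}
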